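\documentclass[11pt, oneside]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{claim*}{Claim}

\newenvironment{proofof}[1]{{\noindent \textbf{\textit{Proof of #1.}}}}
{\hfill $\Box$\vspace*{0.1in}}

\def\sm{\setminus}
\def\K{\vec{K}}

\begin{document}

\title{Decomposing digraphs with no complete immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the structure of digraphs which do not immerse the complete digraph on $t$ vertices, a question raised by Bria\'nski, Hatzel, Okrasa and Pilipczuk. We first show that every digraph can be split in a tree-like way into $k$-edge-connected pieces by cuts of porosity at most $4(k-1)$. This is optimal up to a constant factor, and the best previous bound was $2^{O(k^2)}$. We deduce that a simple digraph with no such immersion has a decomposition of porosity $O(t^2)$ whose pieces are $O(t^2)$-degenerate with respect to both indegree and outdegree. If edges may be used twice, we obtain a structure theorem with an approximate converse. In contrast, for ordinary immersions no efficiently verifiable structure has an approximate converse unless $\mathrm{NP}=\mathrm{coNP}$. As a side result, the minimum cycle-degree which forces the immersion is $\Theta(t^2)$.
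\end{abstract}

\section{Introduction}

Digraphs are finite and loopless, and all paths and cycles are directed. Parallel edges are allowed unless the digraph is called \emph{simple}. A simple digraph may still contain a \emph{digon}, that is, two opposite edges with the same ends. We write $\K_t$ for the simple digraph on $t$ vertices in which every two vertices form a digon. An \emph{immersion} of $F$ in $D$ consists of distinct vertices of $D$, the \emph{terminals}, one for each vertex of $F$, and edge-disjoint paths, one for each edge of $F$, running between the corresponding terminals. The paths may pass through other terminals.

For $X\subseteq V(D)$, the numbers of edges leaving and entering $X$ are $d^+(X)$ and $d^-(X)$. The largest number of edge-disjoint paths from $u$ to $v$ is $\lambda(u,v)$. A set $Z$ is \emph{$k$-inseparable} if $\lambda(u,v)\ge k$ for all distinct $u,v\in Z$, where the paths may leave $Z$. A \emph{tree-partition} of $D$ is a tree together with a set of vertices of $D$, called a \emph{bag}, at each node, such that every vertex lies in exactly one bag. Bags may be empty. Each edge of the tree divides $V(D)$ into two \emph{sides}.

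Our aim is to describe the digraphs which do not immerse $\K_t$. For undirected graphs this is well understood. DeVos, McDonald, Mohar and Scheide \cite{DMMS2} and Wollan \cite{Wo} showed that a graph with no $K_t$ immersion has a tree-partition with cuts of size $O(t^2)$ and bags of size less than $t$. Conversely, such a tree-partition excludes all sufficiently large cliques. The same holds for Eulerian digraphs \cite{DMMS2}, where the cuts come from a Gomory--Hu tree \cite{GH}. General digraphs do not have Gomory--Hu trees \cite{Be}, and large indegrees and outdegrees do not force an immersion of $\K_3$ \cite{DMMS}.

Recently Bria\'nski, Hatzel, Okrasa and Pilipczuk \cite{BHOP} found a substitute for the Gomory--Hu tree, using a measure of cuts inspired by \cite{HRW}. A set $S$ of edges \emph{guards} $X\subseteq V(D)$ if $S$ meets every cycle that has a vertex in $X$ and a vertex outside $X$. The \emph{porosity} $p(X)$ is the least size of such a set, so that
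\[ p(X)=p(V(D)\sm X)\le\min\{d^+(X),d^-(X)\}. \]
The porosity of a tree-partition is the largest porosity of a side of one of its edges. Their Potato Theorem states that every digraph has a tree-partition of porosity $2^{O(k^2)}$ with $k$-inseparable bags, and that one can be found by a fixed-parameter algorithm. It is the first step towards their grid theorem for immersions, and it is related to the tangle decompositions of \cite{GKKK}. We show that the true dependence on $k$ is linear.

\begin{theorem}
\label{thm:linear}
For every positive integer $k$, every digraph has a tree-partition of porosity at most $4(k-1)$ in which every bag is $k$-inseparable. It can be found in time polynomial in $k$ and the size of the digraph.
\end{theorem}

Let $g(k)$ be the least integer which can replace $4(k-1)$ here. For Eulerian digraphs, Gomory--Hu trees give porosity at most $k-1$. In general somewhat more is needed.

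\begin{theorem}
\label{thm:lower}
For every positive integer $k$ we have $g(k)\ge 4\lfloor (k-1)/3\rfloor$.
\end{theorem}

In the last section of \cite{BHOP}, the authors ask what structure should be expected of digraphs excluding $\K_t$ as an immersion. The next three theorems give an answer. The first says that the bags can be made degenerate.

\begin{theorem}
\label{thm:structure}
Let $F$ be a digraph with $m\ge1$ edges and no isolated vertices, and let $D$ be a simple digraph which does not immerse $F$. Then $D$ has a tree-partition of porosity at most $8m-4$ with the following property. For every nonempty subset $Z$ of a bag, $D[Z]$ has a vertex of indegree less than $2m$ and a vertex of outdegree less than $2m$.
\end{theorem}

For $F=\K_t$ both bounds are $O(t^2)$, and they cannot both be made $o(t^2)$. Indeed, for $t\ge4$ there is a simple strongly $\frac12t(t-3)$-edge-connected digraph with no immersion of $\K_t$ \cite{DMMS}. Any tree-partition of it with porosity less than $\frac12t(t-3)$ has all vertices in one bag.

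Unlike its undirected counterpart, Theorem~\ref{thm:structure} has no converse. The following result shows that this cannot be repaired by a better choice of structure.

\begin{theorem}
\label{thm:hard}
For every fixed $t\ge3$, it is NP-hard to distinguish simple digraphs which immerse $\K_t$ from simple digraphs which do not immerse $\K_3$. Unless $\mathrm{NP}=\mathrm{coNP}$, there is no class in $\mathrm{NP}$ which contains every simple digraph with no $\K_3$ immersion and contains no digraph with a $\K_t$ immersion.
\end{theorem}

The obstacle disappears if each edge may be used twice. Let $2D$ be obtained from $D$ by doubling every edge. The undirected theorem then carries over with the same order of magnitude.

\begin{theorem}
\label{thm:double}
Let $D$ be a digraph and let $t\ge2$. If $2D$ does not immerse $\K_t$, then $D$ has a tree-partition of porosity less than $4t(t-1)$ with bags of size less than $t$. Conversely, if $D$ has a tree-partition of porosity at most $c$ with bags of size at most $q$, then $2D$ does not immerse $\K_t$ for any $t>\max\{q,2c+1\}$.
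\end{theorem}

Our method comes from the proof in \cite{DMMS} that simple Eulerian digraphs of minimum degree $t(t-1)$ immerse $\K_t$, a bound since made linear by Gir\~ao and Letzter \cite{GL}. That proof passes to a minimal set with small boundary and shows by submodularity that it is highly inseparable. It then splits off paths which run outside the set, and finishes with the following theorem. An \emph{arborescence} is a spanning tree directed away from its root. For a function $a$ and a set $Y$, we write $a(Y)=\sum_{v\in Y}a(v)$.

\begin{theorem}[Edmonds \cite{Ed}]
\label{thm:edmonds}
Let $D$ be a digraph and let $a$ assign a nonnegative integer to each vertex. There are edge-disjoint arborescences, exactly $a(v)$ of them rooted at $v$ for each vertex $v$, if and only if $d^+(Y)\ge a(Y)$ for every proper subset $Y$ of $V(D)$.
\end{theorem}

The argument of \cite{DMMS} uses the Eulerian hypothesis both to uncross cuts and to find paths which return to the minimal set. We replace these two uses by two averaging arguments, Lemma~\ref{lem:disjoint} and Lemma~\ref{lem:immerse}. Section~2 contains the constructions for Theorems~\ref{thm:lower} and~\ref{thm:hard}. Theorem~\ref{thm:linear} is proved in Section~3, and Theorems~\ref{thm:structure} and~\ref{thm:double} in Section~4. In an appendix we apply Lemma~\ref{lem:immerse} to a conjecture of \cite{BHOP} on cycle-degree and obtain a bound of optimal order.

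\section{Examples}

We begin with four vertices which already show that digraphs need more porosity than Eulerian digraphs do.

\medskip

\begin{proofof}{Theorem~\ref{thm:lower}}
Let $j=\lfloor(k-1)/3\rfloor$ and take vertices $r,u,v_1,v_2$. For $i=1,2$, add $j$ edges from $u$ to $v_i$, $2j$ edges from $v_i$ to $u$, $2j$ edges from $v_i$ to $r$, and $3j$ edges from $r$ to $v_i$. Consider a tree-partition with $k$-inseparable bags. Since $d^+(\{u,v_i\})=3j<k$, the bag of $r$ contains neither $v_1$ nor $v_2$. Delete the node of this bag from the tree, and let $X_i$ be the union of the bags in the component where $v_i$ lies. The sets $X_1$ and $X_2$ are sides of tree edges, they avoid $r$, and they are equal or disjoint.

If $X_1=X_2$, then the $4j$ edge-disjoint digons between $r$ and $\{v_1,v_2\}$ give $p(X_1)\ge4j$. Otherwise we may assume that $u\notin X_1$, so $X_1=\{v_1\}$. The vertex $v_1$ lies in $4j$ edge-disjoint cycles, namely $j$ digons with $u$, $2j$ digons with $r$, and $j$ cycles $v_1uv_2rv_1$. Again $p(X_1)\ge4j$.
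\end{proofof}

For Theorem~\ref{thm:hard} we use the theorem of Fortune, Hopcroft and Wyllie \cite{FHW} that the following problem is NP-complete. Given a simple digraph $G$ and distinct vertices $s_1,t_1,s_2,t_2$, decide whether $G$ has vertex-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$. Call $G$ \emph{solvable} if it does. We place a copy of $G$ at every crossing of a grid, a device used for edge-disjoint paths by Guruswami et al.\ \cite{GKRSY}.

First form $G^*$ by replacing each vertex $v$ with an edge $v^-v^+$ and each edge $uv$ with the edge $u^+v^-$. Then $G$ is solvable if and only if $G^*$ has edge-disjoint paths from $s_1^-$ to $t_1^+$ and from $s_2^-$ to $t_2^+$. Put $n=t-1$. A \emph{block} consists of two vertices $x,z$, a copy of $G^*$ in row $i$ and column $j$ for all $1\le i,j\le n$, and the following \emph{links}:
\begin{itemize}
\item in each row, an edge from $x$ to $s_1^-$ in the first copy, an edge from $t_1^+$ in each copy to $s_1^-$ in the next, and an edge from $t_1^+$ in the last copy to $z$;
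\item in each column, an edge from $z$ to $s_2^-$ in the first copy, an edge from $t_2^+$ in each copy to $s_2^-$ in the next, and an edge from $t_2^+$ in the last copy to $x$.
\end{itemize}
Let $H_t(G)$ be the simple digraph obtained from $t$ disjoint blocks by identifying their vertices $z$. Denote the $t$ copies of $x$ by $x_1,\dots,x_t$.

\begin{observation}
\label{obs:block}
If $G$ is solvable, then a block contains $2n$ edge-disjoint paths, $n$ from $x$ to $z$ and $n$ from $z$ to $x$. If $G$ is not solvable, then in a block every path from $x$ to $z$ shares an edge with every path from $z$ to $x$.
\end{observation}

\begin{proof}
For the first part, follow the rows and the columns, using the two edge-disjoint paths inside each copy of $G^*$.

For the second part, suppose that $P$ and $Q$ are edge-disjoint paths from $x$ to $z$ and from $z$ to $x$. Draw the copy in row $i$ and column $j$ at the lattice point $(i,j)$, with rows numbered downwards and columns to the right, and draw the links as unit segments. Then $P$ and $Q$ become lattice paths which move only right or down and share no segment. The path $P$ crosses the grid from left to right, and $Q$ crosses it from top to bottom. Extend $P$ horizontally and $Q$ vertically to infinity at both ends. The extended paths can meet only at points of the grid.

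For each integer $c$, each extended path meets the line $i+j=c+\frac12$ exactly once, and the two meeting points are different. The point of $P$ is to the left of the point of $Q$ when $c$ is sufficiently negative, and to the right when $c$ is sufficiently large. So for some $c$ it is to the left on the line $i+j=c-\frac12$ and to the right on the line $i+j=c+\frac12$. This order is preserved if the paths use different lattice points with $i+j=c$. Hence they use the same point, with $P$ arriving from the left and leaving to the right, and $Q$ arriving from above and leaving downwards. The corresponding copy of $G^*$ shows that $G$ is solvable.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:hard}}
If $G$ is solvable, the paths of Observation~\ref{obs:block} can be joined at $z$ to give an immersion of $\K_t$ in $H_t(G)$ with terminals $x_1,\dots,x_t$.

Suppose conversely that $H_t(G)$ immerses $\K_3$. Every vertex in a copy of $G^*$ has indegree or outdegree one, so all terminals lie in $\{x_1,\dots,x_t,z\}$. Thus two of them are vertices $x_a$ and $x_b$. The paths from $x_a$ to $x_b$ and from $x_b$ to $x_a$ both pass through $z$. They contain edge-disjoint paths from $x_a$ to $z$ and from $z$ to $x_a$ in the block of $x_a$, so $G$ is solvable.

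The digraph $H_t(G)$ can be built in polynomial time, which proves the first assertion. A class as in the second assertion contains $H_t(G)$ exactly when $G$ is not solvable. If it were in NP, then an NP-complete problem would be in coNP.
\end{proofof}

\section{A linear bound}

In this section we prove Theorem~\ref{thm:linear}. We need two elementary facts about guards.

\begin{observation}
\label{obs:guards}
Let $D$ be a digraph.
\begin{enumerate}
\item If $u\in X$ and $v\notin X$, then $\min\{\lambda(u,v),\lambda(v,u)\}\le p(X)$.
\item If $S$ guards $Z$ and $S'$ guards $A$, then $Z\cap A$ is guarded by $S'$ together with those edges of $S$ which have both ends in $A$.
\end{enumerate}
\end{observation}

\begin{proof}
Let $S$ be a set of fewer than $\min\{\lambda(u,v),\lambda(v,u)\}$ edges. Then $D-S$ has a closed walk through $u$ and $v$. Some edge of this walk leaves $X$, and this edge lies in a cycle of $D-S$. So $S$ does not guard $X$, which proves the first part.

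For the second part, take a cycle with vertices inside and outside $Z\cap A$. If it has a vertex outside $A$, then it meets $S'$. Otherwise it has a vertex outside $Z$, so it contains an edge of $S$, and both ends of this edge are in $A$.
\end{proof}

In an Eulerian digraph, sets with small boundary can be made disjoint without increasing their boundaries. The next lemma shows that in every digraph this can be done at the cost of a factor of two, provided that the result is measured by porosity. The factor does not depend on the number of sets.

\begin{lemma}
\label{lem:disjoint}
Let $A_1,\dots,A_q\subseteq V(D)$ satisfy $\min\{d^+(A_i),d^-(A_i)\}\le\ell$ for every $i$. Then there are pairwise disjoint, possibly empty, sets $P_i\subseteq A_i$ with $\bigcup_iP_i=\bigcup_iA_i$ and $p(P_i)\le2\ell$ for every $i$. These sets, and guards for them of size at most $2\ell$, can be found in polynomial time.
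\end{lemma}

\begin{proof}
Declare each $A_i$ to be an \emph{out-set} or an \emph{in-set}, so that out-sets have $d^+\le\ell$ and in-sets have $d^-\le\ell$. Suppose that an out-set $A$ meets an in-set $B$. Submodularity of $d^+$, applied to $A$ and $V(D)\sm B$, gives
\[ d^+(A\sm B)+d^-(B\sm A)\le d^+(A)+d^-(B)\le2\ell. \]
We may therefore replace $A$ by the out-set $A\sm B$, or replace $B$ by the in-set $B\sm A$. This keeps the union of all the sets and decreases the sum of their sizes. After at most $q|V(D)|$ such steps, every out-set is disjoint from every in-set. We can then treat the two kinds separately. Reversing all edges exchanges the two kinds and preserves guards, so we may assume that all the sets are out-sets.

We now use induction on $q$, the case $q=0$ being trivial. For each $i$, put
\[ U_i=\bigcup_{j\ne i}A_j, \qquad Q_i=A_i\sm U_i, \]
and let $E_i$ be the set of edges from $U_i$ to $Q_i$. The sets $Q_i$ are pairwise disjoint, and hence so are the sets $E_i$. Every edge of $E_i$ leaves some $A_j$. Thus
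\[ \sum_{i=1}^q|E_i|\le\sum_{j=1}^qd^+(A_j)\le q\ell, \]
and we may choose $i$ with $|E_i|\le\ell$.

\begin{claim*}
The edges leaving $A_i$, together with $E_i$, guard $Q_i$.
\end{claim*}
Take a cycle with vertices inside and outside $Q_i$, and suppose that none of its edges leaves $A_i$. Then the cycle lies in $A_i$. One of its edges enters $Q_i$, and the tail of this edge is in $A_i\sm Q_i\subseteq U_i$. So this edge belongs to $E_i$, which proves the claim.

Set $P_i=Q_i$ and apply induction to the other $q-1$ sets. Their union is $U_i$, which is disjoint from $P_i$ and satisfies $U_i\cup P_i=\bigcup_jA_j$. All the steps above take polynomial time.
\end{proof}

We build the tree from the root downwards. To keep the guards from growing with the depth, we always cut off a side which contains at most half of the permitted number of guard edges. This is the usual device for constructing tree-decompositions; see \cite{JRST} for its directed form.

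\medskip

\begin{proofof}{Theorem~\ref{thm:linear}}
Put $\ell=k-1$. The main step is the following.

\begin{claim*}
Let $Z$ be a nonempty set guarded by a set $S$ of at most $4\ell$ edges. Then $Z$ is the disjoint union of a $k$-inseparable set and some proper subsets of $Z$, each of porosity at most $4\ell$.
\end{claim*}
We choose sets $A_1,A_2,\dots$ one at a time. Suppose that $Z$ has two vertices $u,v$ which lie in none of the sets chosen so far and satisfy $\lambda(u,v)\le\ell$. By Menger's Theorem there is a set $X$ with $u\in X$, $v\notin X$ and $d^+(X)\le\ell$. One of $X$ and $V(D)\sm X$ contains both ends of at most $2\ell$ edges of $S$, and we take it as the next set. It has $d^+\le\ell$ or $d^-\le\ell$. It contains exactly one of $u$ and $v$, so it covers a new vertex of $Z$ and does not contain all of $Z$.

When this process stops, say with $A_1,\dots,A_q$, the set $Z_0=Z\sm\bigcup_iA_i$ is $k$-inseparable. Apply Lemma~\ref{lem:disjoint} to obtain $P_1,\dots,P_q$, and let $Z_i=Z\cap P_i$. Then $Z$ is the disjoint union of $Z_0,Z_1,\dots,Z_q$. For $i\ge1$ we have $P_i\subseteq A_i$. Hence $Z_i\ne Z$, and at most $2\ell$ edges of $S$ have both ends in $P_i$. The second part of Observation~\ref{obs:guards} now provides a guard for $Z_i$ of size at most $2\ell+2\ell$. This proves the claim.

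The set $V(D)$ is guarded by the empty set. Apply the claim to it, make $Z_0$ the bag of the root, and create a child for each nonempty $Z_i$ with $i\ge1$. Continue in the same way at each child. The process terminates because the sets get strictly smaller. Every bag is $k$-inseparable, and one side of each tree edge is a set to which the claim was applied. So the porosity is at most $4\ell$.

The sets to which the claim is applied are distinct and nonempty, and any two are nested or disjoint. Thus there are fewer than $2|V(D)|$ of them. Each application needs polynomially many minimum cut computations and one use of Lemma~\ref{lem:disjoint}, and it returns the guards for the next step. So the construction takes polynomial time.
\end{proofof}

\section{Immersing inside a bag}

An inseparable set allows us to route a single flow with arbitrary sources and sinks. Paths of length zero are permitted in the following statement.

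\begin{observation}
\label{obs:flow}
Let $Z$ be $k$-inseparable in $D$, and let $a,b$ assign nonnegative integers to the vertices of $Z$, with $a(Z)=b(Z)\le k$. Then $D$ has $a(Z)$ edge-disjoint paths such that, for each $v\in Z$, exactly $a(v)$ of them start at $v$ and exactly $b(v)$ of them end at $v$.
\end{observation}

\begin{proof}
By the max-flow min-cut theorem, it is enough that $d^+(Y)\ge a(Y\cap Z)-b(Y\cap Z)$ for every $Y\subseteq V(D)$. If $Y$ contains all of $Z$ or none of $Z$, the right-hand side is zero. Otherwise $d^+(Y)\ge k\ge a(Z)$.
\end{proof}

The examples of Section~2 show that two such flows need not be edge-disjoint. When the inseparable set has large internal indegrees, one flow is enough. We split it off and let Edmonds' Theorem find all the paths at once.

\begin{lemma}
\label{lem:immerse}
Let $F$ be a digraph with $m\ge1$ edges and no isolated vertices. Let $D$ be a simple digraph with a nonempty $2m$-inseparable set $Z$ such that $D[Z]$ has minimum indegree at least $2m$. Then $D$ immerses $F$.
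\end{lemma}

\begin{proof}
Choose a minimal nonempty set $X\subseteq Z$ such that fewer than $2m$ edges go from $Z\sm X$ to $X$. The set $Z$ itself has this property, so $X$ exists. Since $D$ is simple, counting the edges from $Z$ to $X$ gives
\[ 2m|X|\le|X|(|X|-1)+2m-1. \]
Equivalently $(|X|-1)(|X|-2m)\ge1$, so $|X|>2m\ge|V(F)|$. We may therefore regard $V(F)$ as a subset of $X$.

Let $a(v)$ be the outdegree of $v$ in $F$, with $a(v)=0$ for $v\in X\sm V(F)$. Thus $a(X)=m$. Choose nonnegative integers $b(v)$, for $v\in X$, so that $b(X)=2m$ and each $b(v)$ is at least the number of edges from $Z\sm X$ to $v$. By Observation~\ref{obs:flow}, $D$ has a family $\mathcal P$ of $2m$ edge-disjoint paths, with $2a(v)$ starting at $v$ and $b(v)$ ending at $v$ for each $v\in X$.

Cut the paths of $\mathcal P$ into segments at their vertices in $X$. A segment of length one is an edge of $D[X]$. A longer segment has distinct ends in $X$ and uses no edge of $D[X]$. Form $D'$ from $D[X]$ by adding, for each longer segment, a new edge from its first vertex to its last. The edges of $D'$ then represent edge-disjoint paths of $D$, and $\mathcal P$ becomes a family of edge-disjoint paths in $D'$ with the same ends.

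\begin{claim*}
Every proper subset $Y$ of $X$ satisfies $d^+_{D'}(Y)\ge a(Y)$.
\end{claim*}
We may assume that $Y$ is nonempty. Put $U=X\sm Y$. By the minimality of $X$, at least $2m$ edges of $D$ go from $Z\sm U$ to $U$. At most $b(U)$ of them start in $Z\sm X$, and the others start in $Y$. Hence
\[ d^+_{D'}(Y)\ge 2m-b(U)=b(Y). \]
On the other hand, $2a(Y)$ paths of $\mathcal P$ start in $Y$, and at most $b(Y)$ of them end in $Y$. Hence
\[ d^+_{D'}(Y)\ge 2a(Y)-b(Y). \]
These two bounds may count the same edges, but we only need their average, which is the claim.

By Theorem~\ref{thm:edmonds}, $D'$ has edge-disjoint arborescences $T_e$, one for each edge $e$ of $F$, with $T_e$ rooted at the tail of $e$. In $T_e$ take the path from the tail of $e$ to its head. These paths correspond to edge-disjoint walks in $D$. Shortening the walks to paths gives an immersion of $F$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:structure}}
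Apply Theorem~\ref{thm:linear} with $k=2m$ to obtain a tree-partition of porosity at most $8m-4$. A nonempty subset $Z$ of a bag is $2m$-inseparable, so Lemma~\ref{lem:immerse} shows that $D[Z]$ has a vertex of indegree less than $2m$. Reversing all edges of $D$ and $F$ preserves the hypotheses and the inseparability of $Z$. So $D[Z]$ also has a vertex of outdegree less than $2m$.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:double}}
Apply Theorem~\ref{thm:linear} with $k=t(t-1)$, and suppose that some bag contains distinct vertices $v_1,\dots,v_t$. By Observation~\ref{obs:flow}, $D$ has a family of edge-disjoint paths ending at $v_1$, with $t-1$ of them starting at each $v_i$. It also has a family of edge-disjoint paths starting at $v_1$, with $t-1$ of them ending at each $v_i$. In $2D$, route the two families on different copies of the edges. Joining them at $v_1$ gives edge-disjoint walks from $v_i$ to $v_j$ for all $i\ne j$, so $2D$ immerses $\K_t$. This proves the first assertion.

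For the converse, suppose that $2D$ immerses $\K_t$ with $t>2c+1$. For any two terminals $u,v$, there are $t-1$ edge-disjoint paths from $u$ to $v$ in $2D$. Doubling the edges doubles every cut, so $\lambda(u,v)\ge(t-1)/2>c$ in $D$. By the first part of Observation~\ref{obs:guards}, no edge of the tree separates two terminals. All terminals therefore lie in one bag, and $t\le q$.
\end{proofof}

We have not determined the best constants in these theorems. In particular, our bounds on $g(k)$ differ by a factor of about three. Also, a Gomory--Hu tree serves all values of $k$ at once, whereas the tree in Theorem~\ref{thm:linear} depends on $k$. We do not know whether every digraph has a single tree-partition in which any two vertices $u,v$ are separated by a tree edge whose sides have porosity $O(\min\{\lambda(u,v),\lambda(v,u)\})$.

\section*{Appendix}

The \emph{cycle-degree} of a vertex $v$ is $p(\{v\})$, or equivalently the largest number of edge-disjoint cycles through $v$. In an Eulerian digraph it equals the outdegree. Bria\'nski, Hatzel, Okrasa and Pilipczuk \cite[Conjecture~11.1]{BHOP} conjectured that simple digraphs of sufficiently large minimum cycle-degree immerse $\K_t$. This follows from Theorem~\ref{thm:structure} by considering a lowest nonempty bag in the rooted tree. A direct argument gives a better constant.

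\begin{theorem}
\label{thm:cycle}
Let $F$ be a digraph with $m\ge1$ edges and no isolated vertices. Every nonempty simple digraph of minimum cycle-degree at least $6m-2$ immerses $F$.
\end{theorem}

\begin{proof}
Let $D$ be such a digraph and put $\ell=2m-1$. Choose a minimal nonempty set $Z$ with $p(Z)\le2\ell$, which is possible since $p(V(D))=0$. Let $S$ be a guard for $Z$ of size at most $2\ell$.

Suppose that $\lambda(u,v)\le\ell$ for distinct $u,v\in Z$, and choose $X$ with $u\in X$, $v\notin X$ and $d^+(X)\le\ell$. One of $X$ and $V(D)\sm X$, say $A$, contains both ends of at most $\ell$ edges of $S$. Since $p(A)\le\ell$, Observation~\ref{obs:guards} gives $p(Z\cap A)\le2\ell$. But $Z\cap A$ is a nonempty proper subset of $Z$, contrary to the choice of $Z$. Hence $Z$ is $2m$-inseparable.

For $v\in Z$, the set $S$ together with the edges from $Z$ to $v$ guards $\{v\}$. So $v$ has indegree at least $6m-2-2\ell=2m$ in $D[Z]$, and Lemma~\ref{lem:immerse} applies.
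\end{proof}

Let $f(t)$ be the least minimum cycle-degree which forces an immersion of $\K_t$ in a simple digraph. By Observation~\ref{obs:guards}, the strongly $\frac12t(t-3)$-edge-connected example of \cite{DMMS} has minimum cycle-degree at least $\frac12t(t-3)$. Thus, for $t\ge4$,
\[ \tfrac12t(t-3)+1\le f(t)\le6t(t-1)-2. \]

\begin{thebibliography}{99}

\bibitem{Be}
A.~A. Bencz\'ur, Counterexamples for directed and node capacitated cut-trees, \emph{SIAM J. Comput.} 24 (1995), 505--510.

\bibitem{BHOP}
M.~Bria\'nski, M.~Hatzel, K.~Okrasa and M.~Pilipczuk, Potatoes and onions, arXiv:2610.20391 (2026).

\bibitem{DMMS}
M.~DeVos, J.~McDonald, B.~Mohar and D.~Scheide, Immersing complete digraphs, \emph{European J. Combin.} 33 (2012), 1294--1302; arXiv:1109.3741.

\bibitem{DMMS2}
M.~DeVos, J.~McDonald, B.~Mohar and D.~Scheide, A note on forbidding clique immersions, \emph{Electron. J. Combin.} 20(3) (2013), P55.

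\bibitem{Ed}
J.~Edmonds, Edge-disjoint branchings, in \emph{Combinatorial Algorithms} (R.~Rustin, ed.), Algorithmics Press, 1973, 91--96.

\bibitem{FHW}
S.~Fortune, J.~Hopcroft and J.~Wyllie, The directed subgraph homeomorphism problem, \emph{Theoret. Comput. Sci.} 10 (1980), 111--121.

\bibitem{GKKK}
A.~C. Giannopoulou, K.~Kawarabayashi, S.~Kreutzer and O.~Kwon, Directed tangle tree-decompositions and applications, in \emph{Proceedings of SODA 2022}.

\bibitem{GL}
A.~Gir\~ao and S.~Letzter, Immersion of complete digraphs in Eulerian digraphs, \emph{Israel J. Math.} 260 (2024).

\bibitem{GH}
R.~E. Gomory and T.~C. Hu, Multi-terminal network flows, \emph{J. Soc. Indust. Appl. Math.} 9 (1961), 551--570.

\bibitem{GKRSY}
V.~Guruswami, S.~Khanna, R.~Rajaraman, B.~Shepherd and M.~Yannakakis, Near-optimal hardness results and approximation algorithms for edge-disjoint paths and related problems, \emph{J. Comput. System Sci.} 67 (2003), 473--496.

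\bibitem{HRW}
M.~Hatzel, R.~Rabinovich and S.~Wiederrecht, Cyclewidth and the grid theorem for perfect matching width of bipartite graphs, in \emph{Proceedings of WG 2019}.

\bibitem{JRST}
T.~Johnson, N.~Robertson, P.~D. Seymour and R.~Thomas, Directed tree-width, \emph{J. Combin. Theory Ser. B} 82 (2001), 138--154.

\bibitem{Wo}
P.~Wollan, The structure of graphs not admitting a fixed immersion, \emph{J. Combin. Theory Ser. B} 110 (2015), 47--66.

\end{thebibliography}

\end{document}
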